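\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\cK{{\mathcal K}}
\def\cI{{\mathcal I}}
\def\cR{{\mathcal R}}
\def\cE{{\mathcal E}}
\def\cC{{\mathcal C}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}

\begin{center}
{\Large\bf Exact Quantum Corrections to the Entropy:\\ \vskip 0.3cm
a Convergent Rademacher Series for\\ \vskip 0.3cm
Supergravity Partition Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2in}
\begin{center}
{\bf Abstract}
\end{center}
Several one-loop partition functions in $AdS_3$, including the supergravity part of the elliptic genus, equal $\prod_n(1-q^n)^{-(an+b)}$ up to a rational factor. For $a\neq0$ these products are not modular, and the circle method has given only asymptotic formulas for their coefficients. We prove an exact, absolutely convergent Rademacher-type series for every $a>0$ and every real $b$, with a geometrically small remainder. It covers all positive powers of the MacMahon function. In particular, the number of plane partitions of any $N$ is the integer nearest to an explicit finite sum over roots of unity of order $O(N^{1/3})$. The series contains all power-like and all exponentially small corrections to the entropy. For $a<0$ we do not obtain a convergent series, but we prove the oscillating expansion to all orders in $N^{-1/3}$.

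\newpage
\tableofcontents

\section{Introduction}

This paper is concerned with counting the states in gravity partition functions built from spectral functions of hyperbolic three-geometry. The one-loop contributions of gravitons and of scalar fields of integer dimension in thermal $AdS_3$ \cite{MW,GMY}, and the supergravity contribution to the elliptic genus \cite{KL,GSY}, belong to the family
\begin{equation}
F(q)=R(q)\prod_{n\geq1}(1-q^n)^{-(an+b)}=\sum_{N\geq0}\cK(N)q^N,
\qquad R(q)=\prod_{j=1}^{j_0}(1-q^j)^{e_j},
\label{F}
\end{equation}
where $a,b\in{\mathbb R}$ and $e_j\in{\mathbb Z}$. Bytsenko and Tureanu \cite{BT} wrote such products in terms of Patterson--Selberg and Ruelle functions. They used the Meinardus theorem \cite{Mei} to estimate the entropy $S(N)=\log\cK(N)$ up to its constant term. Our aim is to replace that estimate by an identity.

Let us recall what is known. For $a=0$, $b>0$ and $R=1$ the product is essentially modular, and Rademacher's method \cite{Rad} gives a convergent series. This is the mechanism behind the black hole Farey tail \cite{DMMV}. The method extends to mixed mock modular forms, at the cost of Mordell integrals in the terms \cite{BM}. For $a\neq0$ the product contains the MacMahon function $M(q)=\prod_n(1-q^n)^{-n}$, which is of neither kind. The modern forms of the Meinardus theorem \cite{BBBF,OY} apply to non-negative exponents and give asymptotic formulas governed by the point $q=1$.

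The sharpest results concern $M$ itself, which counts plane partitions. Wright \cite{Wri} found the expansion at $q=1$, and Almkvist \cite{Alm} found it at every root of unity. The work closest to ours is that of Govindarajan and Prabhakar \cite{GP}. They saw that the contour at each root of unity should be closed into a loop, which makes the contributions decay with the order of the root. They also showed that the resulting formula is only asymptotic: after optimal truncation it gives the exact integer for $N\lesssim6400$. Recently Alexandrov, Klemm and Pioline \cite[App.~D]{AKP} derived the leading asymptotics for integer powers of $M$ and asked for a convergent Rademacher-type expansion. We give such an expansion for all positive powers, and for all products (\ref{F}) with $a>0$.

The paper is organized as follows. In Sect.~2 we factorize $F$ at an arbitrary cusp into a Gaussian, the exponential of a period function, and a series in the dual variable $\tilde q$. In Sect.~3 we show that for $a>0$ the product is exponentially small on the Ford circles of large denominator. This gives the main result, Theorem~1, and the remainder estimate, Theorem~2. Sub-leading corrections to the entropy, for both signs of $a$, are the subject of Sect.~4. Sect.~5 contains the applications to gravity and supergravity, and Sect.~6 our conclusions.

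\section{Factorization of quantum corrections at a cusp}

{\bf The MacMahon function as a lattice sum.} Write $F=R\,M^aP^b$ with $P(q)=\prod_n(1-q^n)^{-1}$ and $q=e^{2\pi i\tau}$. The logarithms of $M$ and $P$ are those vanishing at $q=0$. The partial fraction expansion of $1/\sin^2$ gives
\begin{equation}
\log M(q)=\sum_{r\geq1}\frac1r\,\frac{q^r}{(1-q^r)^2}
=-\frac1{4\pi^2}\sum_{r\geq1}\sum_{s\in{\mathbb Z}}\frac1{r(r\tau+s)^2}\,.
\label{lattice}
\end{equation}
The double sum converges absolutely, since $\sum_s|r\tau+s|^{-2}=O(1/r)$.

Let $0\leq h<k$ be coprime, and choose $h'$ with $hh'\equiv-1\pmod k$. For $\Re w>0$ put
\begin{equation}
\tau=\frac hk+\frac i{k^2w}\,,\qquad
\tilde q=\exp\Big(\frac{2\pi ih'}k-2\pi w\Big).
\label{w}
\end{equation}
The line $\Re w=1$ is the Ford circle at $h/k$. For $l\in{\mathbb Z}$ let $\alpha_l\in(0,1]$ be congruent to $-lh'/k$ modulo $1$. With $\psi=\Gamma'/\Gamma$, define
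\begin{equation}
g(\alpha,x)=\psi(\alpha+x)-x\psi'(\alpha+x).
\end{equation}

{\bf The period function.} We set
\begin{equation}
\Phi_{h,k}(w)=-\frac{i\pi k}{24}-\frac k{4\pi^2}\sum_{n\geq1}
\frac{g(\alpha_n,-inw)+g(1-\alpha_{-n},-inw)-\psi(\alpha_n)-\psi(\alpha_{-n})}{n^2}\,.
\label{Phi}
\end{equation}
By Stirling's formula, $g(\alpha,x)=\log x-1+O(1/x)$ in $|\arg x|\leq\pi-\delta$, with a complete expansion in $1/x$. Hence (\ref{Phi}) converges and is holomorphic in the plane cut along $-i[0,\infty)$. Unlike $\log M$, it has no natural boundary. Write $\sigma_z(n)=\sum_{d|n}d^z$.

\medskip\noindent{\bf Proposition 1.} {\it For $\Re w>0$,}
\begin{equation}
\log M(q)=\frac{k\zeta(3)}{4\pi^2}w^2+\Phi_{h,k}(w)
-\frac{ik}{2\pi}\sum_{n\geq1}\sigma_{-2}(n)(1+2\pi nw)\,\tilde q^{\,n}.
\label{trans}
\end{equation}

\noindent{\it Proof.} In (\ref{lattice}) put $l=rh+sk$ and $\mu=r/k$. Then $r\tau+s=i(\mu-ilw)/(kw)$. The integer $l$ is arbitrary, and for given $l$ the variable $\mu$ runs over $\alpha_l+{\mathbb Z}_{\geq0}$. Thus
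\[
\log M(q)=\frac{kw^2}{4\pi^2}\sum_{l\in{\mathbb Z}}\sum_\mu\frac1{\mu(\mu-ilw)^2}\,.
\]
For $l=0$ the inner sum is $\zeta(3)$. For $l\neq0$ we use
\[
\sum_{\mu\in\alpha+{\mathbb Z}_{\geq0}}\frac{x^2}{\mu(\mu+x)^2}
=\sum_\mu\Big(\frac1\mu-\frac1{\mu+x}-\frac x{(\mu+x)^2}\Big)=g(\alpha,x)-\psi(\alpha)
\]
with $x=-ilw$. This gives
\begin{equation}
\log M(q)=\frac k{4\pi^2}\Big[\zeta(3)w^2-\sum_{l\neq0}\frac{g(\alpha_l,-ilw)-\psi(\alpha_l)}{l^2}\Big].
\label{rows}
\end{equation}
The identity $\psi(v)=\psi(1-v)-\pi\cot\pi v$ and its derivative show that, for $\Im x>0$ and $Q=e^{2\pi i(\alpha+x)}$,
\begin{equation}
g(\alpha,x)=g(1-\alpha,-x)+i\pi+\frac{2\pi iQ}{1-Q}+\frac{4\pi^2xQ}{(1-Q)^2}\,.
\label{refl}
\end{equation}
Apply this to the terms $l=-n<0$ of (\ref{rows}), for which $x=inw$ and $Q=\tilde q^{\,n}$. The terms $i\pi$ add up to $-i\pi k/24$. The terms containing $Q$ add up to
\[
-\frac{ik}{2\pi}\sum_{n,j\geq1}\frac{1+2\pi njw}{n^2}\,\tilde q^{\,nj},
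\]
which is the last sum in (\ref{trans}). \hfill$\square$

\medskip
At the cusp $k=1$, formulas of this kind are familiar from the resummation of the constant map contribution in topological string theory \cite{PS,ASTT,GHN}. They are also related to the period functions of $\sum_n\sigma_z(n)q^n$ studied in \cite{BC}. What we need from (\ref{Phi}) is its explicit dependence on $h$ and $k$.

Inserting Stirling's series in (\ref{Phi}) gives, as $w\to\infty$ in $|\arg w|\leq\pi/2-\delta$,
\begin{equation}
\Phi_{h,k}(w)\sim-\frac k{12}\log w+c_{h,k}+\sum_{j\geq1}\frac{c_{h,k,j}}{w^j}\,.
\label{Stirling}
\end{equation}
In particular
\[
c_{0,1}=\frac{1-\gamma}{12}+\frac{\zeta'(2)}{2\pi^2}=\zeta'(-1)+\frac1{12}\log2\pi ,
\]
where $\gamma$ is Euler's constant. The last sum in (\ref{trans}) is exponentially small in this sector, so (\ref{Stirling}) is Almkvist's divergent expansion.

{\bf The full product.} Dedekind's functional equation \cite[Chs.~3, 5]{Apo} reads
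\[
\log P(q)=\pi i\,s(h,k)-\frac12\log(kw)+\frac\pi{12}\Big(w-\frac1{k^2w}\Big)+\sum_{n\geq1}\sigma_{-1}(n)\tilde q^{\,n},
\]
where $s(h,k)$ is the Dedekind sum. Put $\lambda=a/4\pi^2$ and
\begin{equation}
G_{h,k}(w)=R(q)\,(kw)^{-b/2}\exp\Big[\lambda k\zeta(3)w^2+a\Phi_{h,k}(w)+\frac{\pi b}{12}\Big(w-\frac1{k^2w}\Big)\Big],
\label{G}
\end{equation}
with $q$ given by (\ref{w}). Define polynomials $p_{k,m}(w)$ by
\begin{equation}
\sum_{m\geq0}p_{k,m}(w)X^m=\exp\sum_{n\geq1}\Big[b\,\sigma_{-1}(n)-\frac{iak}{2\pi}\sigma_{-2}(n)(1+2\pi nw)\Big]X^n .
\label{p}
\end{equation}
Thus $p_{k,0}=1$, and for $a\neq0$ the leading term of $p_{k,m}$ is $(-iakw)^m/m!$. For all real $a$ and $b$ we arrive at the factorization
\begin{equation}
F(q)=e^{\pi ib\,s(h,k)}\,G_{h,k}(w)\sum_{m\geq0}p_{k,m}(w)\,\tilde q^{\,m}.
\label{fact}
\end{equation}

\section{Exact formula for the degeneracies}

In this section $a>0$. The letters $C$ and $D$ denote positive constants that depend only on $a$, $b$, $R$ and may change from line to line.

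On a Ford circle the Gaussian in (\ref{G}) can be as large as $e^{\lambda k\zeta(3)}$, which grows exponentially with $k$. The period function enters the exponent at the same order in $k$. Convergence therefore depends on a numerical inequality between the two, which we now prove.

{\bf Digression: an inequality for the digamma function.}

\medskip\noindent{\bf Lemma 1.} {\it If $0\leq\alpha\leq1$ and $\eta=|\Im x|\geq1$, then}
\begin{equation}
\Re g(\alpha,x)\geq\log\eta-1-\frac1{4\eta}-\frac2{5\eta^2}-46\,|x|\,e^{-2\pi\eta}.
\label{glower}
\end{equation}

\noindent{\it Proof.} Put $u=x+\alpha-\frac12$, so that $|u|\geq\eta\geq1$. Suppose first that $\Re u\geq0$. The Euler--Maclaurin formula gives $\psi(u+\frac12)=\log u+E(u)$, where
\[
E(u)=\frac1{24u^2}+\int_0^\infty\frac{B_3(\{s+\frac12\})}{(s+u)^4}\,ds .
\]
The Bernoulli polynomial satisfies $|B_3|\leq\sqrt3/36$ on $[0,1]$, and $|s+u|^2\geq s^2+|u|^2$. Hence
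\[
|u|^2|E(u)|\leq\frac1{24}+\frac{\sqrt3}{36}\cdot\frac\pi4<0.08,\qquad
|u|^3|E'(u)|\leq\frac1{12}+\frac{\sqrt3}{36}\cdot\frac83<0.212 .
\]
Since $|x|\leq\frac32|u|$, it follows that $|E-xE'|\leq2/(5\eta^2)$. Now
\[
g(\alpha,x)=\log u-1+\frac{\alpha-\frac12}u+E(u)-xE'(u),
\]
and the real part of the third term is at least $-\Re u/(2|u|^2)\geq-1/(4\eta)$. This proves (\ref{glower}) without its last term.

If $\Re u<0$, replace $(\alpha,x)$ by $(1-\alpha,-x)$, which sends $u$ to $-u$. By (\ref{refl}) the real part of $g$ changes by at most
\[
\Big[\frac{2\pi}{1-e^{-2\pi}}+\frac{4\pi^2}{(1-e^{-2\pi})^2}\Big]|x|e^{-2\pi\eta}<46\,|x|e^{-2\pi\eta}.
\]
This accounts for the last term. \hfill$\square$

\medskip
{\bf Decay on the Ford circles.}

\medskip\noindent{\bf Lemma 2.} {\it Let $w=\rho+iy$ with $\rho\geq1$. For all $h,k,m$,
\begin{equation}
\big|G_{h,k}(w)p_{k,m}(w)e^{-2\pi mw}\big|\leq\Lambda\,
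\exp\big[\lambda k(1.5\rho^2-3.3-0.9y^2)-1.28\,m\rho\big],
\label{key}
\end{equation}
where $\Lambda=C(k|w|)^De^{\pi|b|\rho/12}$. For $F=M$ one may take $\Lambda=e^{1/8}$.}

\medskip\noindent{\it Proof.} Apply Lemma 1 to both functions $g$ in (\ref{Phi}). Here $|x|=n|w|$ and $\eta=n\rho\geq n$. At fixed $|x|$ the bound (\ref{glower}) increases with $\eta$, so we may replace $\eta$ by $n$. Summing over $n$, we meet the constants
\[
\sum_{n\geq1}\frac2{n^2}\Big(\log n-1-\frac1{4n}-\frac2{5n^2}\Big)
=-2\zeta'(2)-2\zeta(2)-\frac{\zeta(3)}2-\frac{4\zeta(4)}5>-2.882
\]
and $92\sum_ne^{-2\pi n}/n<0.172$.

If $k\nmid n$ then $\alpha_{-n}=1-\alpha_n$, and the concavity of $\psi$ gives
\[
-\psi(\alpha_n)-\psi(\alpha_{-n})\geq-2\psi(\tfrac12)=2\gamma+4\log2 .
\]
If $k\mid n$, the left side equals $2\gamma$. Therefore
\[
-\sum_{n\geq1}\frac{\psi(\alpha_n)+\psi(\alpha_{-n})}{n^2}
\geq\zeta(2)\Big[2\gamma+4\Big(1-\frac1{k^2}\Big)\log2\Big]>6.459-\frac{4.561}{k^2}\,.
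\]
Since $4.561/4\pi^2<1/8$, these estimates combine to give
\begin{equation}
\Re\Phi_{h,k}(w)\leq\frac k{4\pi^2}\big(-3.57+0.18|w|\big)+\frac18\,.
\label{Phibound}
\end{equation}

Next apply Cauchy's inequality to (\ref{p}) on the circle $|X|=e^{-5}$. We have $\sigma_{-2}(n)\leq\sigma_{-1}(n)\leq n$, $\sum_nn^2e^{-5n}<0.00693$ and $2\pi(1+2\pi)\cdot0.00693<0.32$. Thus
\begin{equation}
|p_{k,m}(w)|\leq\exp\big(5m+0.007|b|+0.32\lambda k|w|\big).
\label{pbound}
\end{equation}
The Gaussian and the bounds (\ref{Phibound}), (\ref{pbound}) contribute to the exponent $\lambda k$ times
\[
\zeta(3)(\rho^2-y^2)-3.57+0.5|w|\leq1.5\rho^2-3.3-0.9y^2 ,
\]
where we used $2|w|\leq1+\rho^2+y^2$. Moreover $2\pi\rho-5\geq1.28\rho$. Finally $2\geq|1-q^j|\geq1-|q|\geq\frac12(k|w|)^{-2}$, so $|R(q)(kw)^{-b/2}|\leq C(k|w|)^D$. \hfill$\square$

\medskip
{\bf The Rademacher series.} Define
\begin{equation}
\cI_{h,k,m}(N)=\frac1{ik^2}\int_{\rho-i\infty}^{\rho+i\infty}
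G_{h,k}(w)\,p_{k,m}(w)\exp\Big(\frac{2\pi N}{k^2w}-2\pi mw\Big)\frac{dw}{w^2}\,.
\label{I}
\end{equation}
No infinite $q$-series remains under the integral sign. By Lemma 2 the integral converges and is independent of $\rho\geq1$. Since $\Re(1/w)\leq1/\rho$, for $N\geq0$ it satisfies
\begin{equation}
|\cI_{h,k,m}(N)|\leq\Lambda'\exp\Big[\frac{2\pi N}{k^2\rho}+\lambda k(1.5\rho^2-3.3)-1.28\,m\rho\Big],
\label{Ibound}
\end{equation}
with $\Lambda'=C(k\rho)^De^{\pi|b|\rho/12}$. For $F=M$ we may take $\Lambda'=\pi e^{1/8}/(k^2\rho)$, because $\int|w|^{-2}dy=\pi/\rho$.

\medskip\noindent{\bf Theorem 1.} {\it Let $F$ be given by {\rm(\ref{F})} with $a>0$ and $b\in{\mathbb R}$. For every integer $N\geq0$,
\begin{equation}
\cK(N)=\sum_{k\geq1}\ \sum_{\substack{0\leq h<k\\(h,k)=1}}\ \sum_{m\geq0}
\exp\Big[\pi ib\,s(h,k)+\frac{2\pi i(mh'-Nh)}k\Big]\,\cI_{h,k,m}(N),
\label{main}
\end{equation}
and the triple series converges absolutely.}

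\medskip\noindent{\it Proof.} Take $\rho=1$. The exponent in (\ref{Ibound}) is at most $2\pi N-1.8\lambda k-1.28m$, which gives absolute convergence. Lemma 2 also allows us to sum over $m$ under the integral sign. We have $d\tau=dw/(ik^2w^2)$ and $q^{-N}=e^{-2\pi iNh/k}e^{2\pi N/(k^2w)}$. By (\ref{fact}), the sum over $m$ in (\ref{main}) is therefore the clockwise integral of $F(q)q^{-N}d\tau$ over the whole Ford circle at $h/k$.

On the other hand, $\cK(N)$ is the integral of the same form along Rademacher's path of any order $K$ \cite{Rad}, \cite[Ch.~5]{Apo}. This path consists of the arcs
\[
w=1+iy,\qquad -k_1/k\leq y\leq k_2/k,
\]
of the Ford circles with $k\leq K$. Here $k_1,k_2$ are the denominators of the neighbours of $h/k$ in the periodically extended Farey sequence of order $K$, so that $k+k_j>K$.

Thus $\cK(N)$ differs from the part $k\leq K$ of (\ref{main}) by the integral over the complementary arcs. On each of these, for $j=1$ or $2$,
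\[
k|w|^2\geq\frac{k^2+k_j^2}k\geq\frac{K^2}{2k}\geq\frac K2\,.
\]
Summing (\ref{key}) over $m$ and using $k|w|\leq k|w|^2$, we find on these arcs
\[
|F(q)|\leq C(k|w|^2)^De^{-0.9\lambda k|w|^2}\leq Ce^{-0.4\lambda K}.
\]
Also $|q^{-N}|\leq e^{2\pi N}$, and the total length of the arcs in the $\tau$-plane is at most $\sum_{k\leq K}\pi/k$. The difference therefore tends to zero as $K\to\infty$. \hfill$\square$

\medskip
If one puts $a=0$, $b=1$, $R=1$ in (\ref{I}), the terms $m\geq1$ vanish on moving the contour to the right, and (\ref{main}) becomes Rademacher's series for the partition numbers. For $a>0$ the Gaussian prevents this move. It also removes the usual restriction on the weight, since $b$ may have either sign.

{\bf The remainder.} Let $\cK_K(N)$ be the finite part of (\ref{main}) with $k\leq K$ and $m\leq aK/10$.

\medskip\noindent{\bf Theorem 2.} {\it Uniformly in $N\geq0$ and in positive integers $K\geq6(N/a)^{1/3}$,
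\begin{equation}
\cK(N)=\cK_K(N)+O(e^{-aK/61}).
\label{rem}
\end{equation}
For $F=M$ and $K\geq\max(140,\,6N^{1/3})$ one has $|\cK(N)-\cK_K(N)|<1/4$. Hence the number of plane partitions of $N$ is the integer nearest to $\cK_K(N)$.}

\medskip\noindent{\it Proof.} For $k>K$ use (\ref{Ibound}) with $\rho=1$. We have $2\pi N/k^2\leq2\pi ak/216<0.0291\,ak$ and $1.8\lambda k>0.04559\,ak$. The exponent is thus less than $-0.01649\,ak-1.28m$. Since $0.01649>1/61$, these terms contribute $O(e^{-aK/61})$.

For $k\leq K$ and $m>aK/10$ take $\rho=K/k$. Including the factor $e^{\pi|b|\rho/12}$, the exponent is at most
\[
\rho\Big[\frac{2\pi N}{K^2}+1.5\lambda K+\frac{\pi|b|}{12}-1.28m\Big]
\leq\rho\Big[0.0671\,aK+\frac{\pi|b|}{12}-1.28m\Big].
\]
The bracket is less than $\pi|b|/12-0.06\,aK$. This is negative for large $K$, and then $\rho$ may be replaced by $1$. These terms contribute $O(K^De^{-0.06aK})$, which proves (\ref{rem}).

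For $F=M$ the bracket is always negative, and $\pi e^{1/8}\sum_{m\geq0}e^{-1.28m}<5$. There are at most $k$ values of $h$ for each $k$, so
\[
|\cK(N)-\cK_K(N)|\leq\sum_{k>K}\frac5k\,e^{-k/61}+5e^{-0.06K}
\leq\frac{305}K\,e^{-K/61}+5e^{-0.06K}.
\]
The right side decreases with $K$ and is less than $0.23$ at $K=140$. \hfill$\square$

\section{Sub-leading corrections to the entropy}

{\bf Power corrections.} We now allow either sign of $a\neq0$. Put
\[
A=a\zeta(3),\qquad B=\frac{\pi^2b}6,\qquad \nu=\frac a{12}+\frac b2+\sum_je_j,\qquad
C_0=\frac{e^{a\zeta'(-1)}}{(2\pi)^{b/2}}\prod_jj^{e_j}.
\]
Take (\ref{fact}) and (\ref{Stirling}) with $k=1$ and $w=2\pi/t$. As $t\to0$ in $|\Im t|\leq10\,\Re t$, they give
\begin{equation}
F(e^{-t})\sim C_0\,t^\nu e^{A/t^2+B/t}\,(1+f_1t+f_2t^2+\cdots),\qquad f_j\in{\mathbb R}.
\label{sector}
\end{equation}
For $a>0$ let $t_0=(2A/N)^{1/3}$ and $\epsilon=1$. For $a<0$ let $t_0=e^{i\pi/3}(2|A|/N)^{1/3}$ and $\epsilon=2$. In both cases $Nt_0^3=2A$.

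\medskip\noindent{\bf Theorem 3.} {\it There are real constants $c_j$ such that, for every $L\geq0$, as $N\to\infty$,}
\begin{equation}
\cK(N)=\epsilon\,\Re\Big\{\frac{C_0\,t_0^{\nu+1/2}}{\sqrt{6\pi N}}
\exp\Big(\frac32Nt_0+\frac B{t_0}-\frac{B^2}{12A}\Big)
\Big[1+\sum_{j=1}^Lc_jt_0^j+O(|t_0|^{L+1})\Big]\Big\}.
\label{asym}
\end{equation}

For non-negative exponents such expansions are known \cite{Wri,BBBF}. For negative powers of $M$, the leading term was found from the pair of complex saddle points in \cite{ACKKN,AKP}. We give a proof that covers all orders and all $b$ and $R$.

\medskip\noindent{\it Proof.} Put $\beta=\Re t_0$ and write
\[
\cK(N)=\frac1{2\pi i}\int_{\beta-i\pi}^{\beta+i\pi}F(e^{-t})e^{Nt}dt .
\]
On this line $\Re(A/t^2)=A\beta^{-2}\cos^2\theta\cos2\theta$, with $\theta=\arg t$. Its maximum is non-degenerate and is attained only at $t_0$ and $\bar t_0$. The maximum equals $a\zeta(3)/\beta^2$ for $a>0$, and $|a|\zeta(3)/(8\beta^2)$ for $a<0$.

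Consider first $10\beta\leq|\Im t|\leq\pi$. There $\log|RP^b|=O(1/\beta)$. For $u=s+i\varphi$ with $s>0$, put $d=\cosh s-\cos\varphi$. Then
\[
\Big|\frac{e^{-u}}{(1-e^{-u})^2}\Big|=\frac1{2d}\,,\qquad
-\Re\frac{e^{-u}}{(1-e^{-u})^2}=\frac{d\cosh s-\sinh^2s}{2d^2}\leq\frac{\coth^2s}8\,.
\]
We have $2d\geq s^2$, and also $2d\geq4\varphi^2/\pi^2$ if $|\varphi|\leq\pi$. So in the first sum in (\ref{lattice}) the term $r=1$ has modulus at most $\pi^2/(400\beta^2)$, and the $r$-th term at most $1/(r^3\beta^2)$. This gives $|\log M|<0.23/\beta^2$, which suffices for $a>0$.

For $a<0$ we use the one-sided bound for the term $r=2$, and obtain
\[
-\Re\log M\leq\Big(\frac{\pi^2}{400}+\frac1{64}+\zeta(3)-\frac98\Big)\frac1{\beta^2}+O(1)
<\frac{0.12}{\beta^2}+O(1).
\]
Since $\zeta(3)/8>0.15$, for both signs this range is smaller than the main term by a factor $e^{-c/\beta^2}$ with $c>0$.

In the range $|\Im t|\leq10\beta$ we use (\ref{sector}). For $a<0$ we treat $\Im t\geq0$, the other half being its complex conjugate. Put $t=t_0+t_0^2v$. Then $\Re(A/t^2-A/t_0^2)\leq-c|v|^2$ and $B/t-B/t_0=O(|v|)$, so the part $|v|>|t_0|^{-1/4}$ is negligible to all orders. In the remaining part
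\[
Nt+\frac A{t^2}+\frac Bt=\frac32Nt_0+\frac B{t_0}+3Av^2-Bv+O\big(|t_0|(1+|v|)^3\big).
\]
By Taylor's formula the integrand is $C_0t_0^\nu e^{3Nt_0/2+B/t_0}e^{3Av^2-Bv}$ times
\[
1+\sum_{j=1}^Lt_0^jQ_j(v)+O\big(|t_0|^{L+1}(1+|v|)^{3L+3}\big),
\]
with real polynomials $Q_j$. On the contour $v=is/t_0^2$ with $s$ real, and $3Av^2=-3Ns^2/(2t_0)$ has negative real part. Finally
\[
\frac1{2\pi}\int_{-\infty}^\infty e^{3Av^2-Bv}ds=\sqrt{\frac{t_0}{6\pi N}}\;e^{-B^2/(12A)},
\]
and the normalized moments of $v$ are real polynomials in $B$ and $1/A$. This gives (\ref{asym}). \hfill$\square$

\medskip
For $a>0$ the entropy is therefore
\begin{equation}
S(N)=\frac32(2A)^{1/3}N^{2/3}+\frac B{(2A)^{1/3}}N^{1/3}-\frac{\nu+2}3\log N+{\rm const}+O(N^{-1/3}).
\label{S}
\end{equation}
This differs from the formula of \cite{BT} in two respects. The term $N^{1/3}$ comes from the second pole of $a\zeta(s-1)+b\zeta(s)$, which the hypotheses of Meinardus exclude. Also, the term $2\kappa\log N$ of \cite{BT} is absent: $\kappa$ is the exponent in a factor $1+O(N^{-\kappa})$, which cannot affect the coefficient of $\log N$.

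For $a<0$, $\cK(N)$ oscillates. The logarithm of its envelope is (\ref{S}) with $A$ replaced by $|A|$ and the first two terms halved.

{\bf Exponentially small corrections.} The series (\ref{main}) also determines what lies beyond all orders in (\ref{asym}).

\medskip\noindent{\bf Proposition 2.} {\it For $a>0$ and fixed $h,k,m$, as $N\to\infty$,}
\begin{equation}
\log|\cI_{h,k,m}(N)|=\frac1k\Big(\frac32Nt_0+\frac{B-4\pi^2m}{t_0}\Big)+O(\log N).
\label{size}
\end{equation}

\noindent{\it Proof.} Take $\rho=2\pi/(kt_0)$ in (\ref{I}), and put $A_k=\lambda k\zeta(3)$. Then $2\pi N/k^2=2A_k\rho^3$, and for $w=\rho+iy$
\[
A_kw^2+\frac{2\pi N}{k^2w}=3A_k\rho^2-A_ky^2\Big(1+\frac{2\rho}w\Big).
\]
The last bracket has real part at least $1$ and tends to $3$ for fixed $y$.

Remove from the integrand the exponential of this expression and the factor $e^{(\pi b/12-2\pi m)w}$, and call the rest $H(w)$. By (\ref{Stirling}), $H(\rho)$ is asymptotic to a non-zero constant times a power of $\rho$, and $H(\rho+iy)/H(\rho)\to1$ for fixed $y$. Lemma 1 with $\eta=n\rho$ gives $\Re\Phi_{h,k}(w)\leq-\frac k{12}\log\rho+O(1+|y|)$. Hence $|H(\rho+iy)/H(\rho)|\leq e^{O(1+|y|)}$.

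By dominated convergence, the integral in $y$ divided by its integrand at $y=0$ tends to
\[
\int_{-\infty}^\infty e^{-3A_ky^2+i(\pi b/12-2\pi m)y}dy\neq0 .
\]
Since $3A_k\rho^2=3Nt_0/(2k)$, formula (\ref{size}) follows. \hfill$\square$

\medskip
Thus the terms $k=1$, $m\geq1$ have relative size $e^{-4\pi^2m/t_0}$, up to powers of $N$. Each of them is eventually larger than any fixed term with $k\geq2$. They have no counterpart in Rademacher's series, and they are absent from the formulas of \cite{Alm,GP}.

We add a heuristic remark, which is not used elsewhere. For $F=M$ the exponent $\zeta(3)w^2/4\pi^2+2\pi N/w-2\pi mw$ has minimum zero on $w>0$ when
\[
N=\frac{4(2\pi)^6m^3}{27\zeta(3)^2}\approx6.3\times10^3\,m^3 .
\]
For $m=1$ this agrees with the limit $N\approx6400$ found in \cite{GP}.

\section{Applications to gravity partition functions}

\subsection{Spectral functions of hyperbolic three-geometry}

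For a non-rotating quotient $H^3/\Gamma$ the variable $q$ is real. At a positive integer $\Delta$ the Patterson--Selberg function is then given by
\[
Z_\Gamma(\Delta)^{-1}=\prod_{k_1,k_2\geq0}(1-q^{k_1+k_2+\Delta})^{-1}=\prod_{n\geq\Delta}(1-q^n)^{-(n-\Delta+1)}.
\]
This is the one-loop partition function of a real scalar of dimension $\Delta$ \cite{GMY}. It has the form (\ref{F}) with
\[
a=1,\qquad b=1-\Delta,\qquad R(q)=\prod_{j<\Delta}(1-q^j)^{j-\Delta+1}.
\]
The gravitons contribute the factor $(1-q)^2P(q)^2$ \cite{MW}. Theorem 1 therefore gives the exact one-loop degeneracies of three-dimensional gravity coupled to any $n_s\geq1$ scalars of positive integer dimensions $\Delta_i$, with $a=n_s$ and $b=2+\sum_i(1-\Delta_i)$.

\subsection{The elliptic genus from supergravity}

Write $\cR_\ell=\prod_{n\geq\ell}(1-q^n)$ for the values of the Ruelle function used in \cite{BT}. For M-theory on $AdS_3\times S^2\times CY_3$, the supergravity elliptic genus is given there, following \cite{KL}, as
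\[
\chi^{\rm sugra}_{\rm NS}=\cR_2\,\cR_1^{\,\cC}\prod_{n\geq1}\cR_{n+1}^{-\cE}\,.
\]
Here $\cE$ is the Euler number of the threefold, and $\cC$ depends on the multiplet content. This is (\ref{F}) with
\[
a=\cE,\qquad b=-(\cE+\cC+1),\qquad R(q)=(1-q)^{-1}.
\]

{\bf Example: positive Euler number.} For $\cE>0$ every coefficient of $\chi^{\rm sugra}_{\rm NS}$ is given exactly by (\ref{main}). For large $N$ it is the integer nearest to the sum over $k\leq K=\lceil6(N/\cE)^{1/3}\rceil$ and $m\leq\cE K/10$. The first terms of the entropy are
\[
S(N)=\frac32\big(2\zeta(3)\cE\big)^{1/3}N^{2/3}
-\frac{\pi^2(\cE+\cC+1)}{6\big(2\zeta(3)\cE\big)^{1/3}}N^{1/3}
+\frac{5\cE+6\cC-6}{36}\log N+O(1).
\]

{\bf Example: negative Euler number.} For $\cE<0$, as for the quintic, Theorem 3 applies. The index changes sign infinitely often, following the factor
\[
\cos\Big[\frac{\sqrt3}2\Big(\frac32N|t_0|-\frac B{|t_0|}\Big)+\frac\pi3\Big(\nu+\frac12\Big)\Big].
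\]
The leading entropy of its envelope is half that for the opposite Euler number.

\section{Conclusions}

We have shown that the degeneracies in the products (\ref{F}) with $a>0$ are given by a convergent sum over cusps, although these products are not modular. The convergence rests on the inequality (\ref{Phibound}): on the Ford circles the period function outweighs the double pole, uniformly in the cusp. The series differs from the usual Farey tail in that every power of $\tilde q$ contributes, and not only the polar ones. With these terms included, the asymptotic estimate of \cite{BT} becomes an identity, and plane partitions are counted exactly for all $N$.

This answers the question of \cite{AKP} for positive powers of the MacMahon function only. For $a<0$ the factorization (\ref{fact}) still holds, but the Gaussian grows along the contour in (\ref{I}), and our result there is the asymptotic expansion (\ref{asym}). Whether a convergent sum over cusps exists in that case remains open.

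\end{document}
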